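# Linear spaces on hypersurfaces of large dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Fermat hypersurface of degree $d$ and dimension $2m$ contains $(2m+1)!!\,d^{m+1}$ linear spaces of dimension $m$. For all large $m$ and every $d\ge3$, we prove that it is the unique maximizer in two classes of nonsingular hypersurfaces: those whose equation splits into summands in few variables, and those of nearly minimal Waring rank. The largeness of $m$ is needed, as the statement fails for $m=1,2,3$.

## 1. Introduction

### 1.1. Principal results

The ground field is $\mathbb C$, and $d\ge 3$. For a nonsingular hypersurface $X=\{f=0\}\subset\mathbb P^{2m+1}$ of degree $d$, let $\operatorname{Fn}(X)=\operatorname{Fn}(f)$ be the set of $m$-dimensional linear subspaces of $X$. Put
$$n:=m+1,\qquad F_n:=(2n-1)!!\,d^{\,n}.$$
Then $F_n$ is the size of this set for the Fermat hypersurface.

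**Theorem 1.1** (see §5.3). *There is an absolute constant $m_0$ with the following property. Let $m\ge m_0$ and $d\ge3$, and let $X=\{f=0\}\subset\mathbb P^{2m+1}$ be nonsingular of degree $d$. Assume that either*

1. *$f$ is a sum of forms in disjoint sets of at most $m^{1/25}$ variables, or*
2. *$f$ is a sum of at most $2m+2+m^{1/80}$ powers of linear forms.*

*Then either $X$ is projectively equivalent to the Fermat hypersurface, or $|\operatorname{Fn}(X)|\le m^{-1/10}F_n$.*

In the first case the estimate is explicit. A form is *indecomposable* if no linear change of coordinates makes it a sum of two forms in disjoint nonempty sets of variables.

**Addendum 1.2** (see §5.2). *Let a nonsingular form $f$ in $2n$ variables be a sum of indecomposable forms in disjoint sets of at most $s$ variables, and let $t$ of the summands involve more than one variable. If $n\ge44(2s)^{22}$, then*
$$|\operatorname{Fn}(f)|\le\Bigl(\frac{44(2s)^{22}}{n}\Bigr)^{\lceil t/2\rceil}F_n .$$

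The independence of $m_0$ from $d$ rests on the next theorem, which requires no assumption on the equation. Its point is that the exponents of both $s$ and $d$ are linear in $k$, the latter being exactly $k$.

**Theorem 1.3** (see §5.1). *A nonsingular hypersurface of degree $d\ge3$ in $\mathbb P^{s-1}$ has at most $(s^{11}d)^k$ linear sections of codimension $k$ that are cones with a vertex $\mathbb P^{k-1}$.*

The precise meaning is given in Definition 3.3. For $k=1$ the vertices are the star points of [CC]. For $s=2k$ the sections are the elements of $\operatorname{Fn}(X)$.

We do not prove that the Fermat hypersurface is extremal among *all* nonsingular hypersurfaces of large dimension, and we obtain no new bound for surfaces. The exponents are not optimized, and the resulting $m_0$ is very large.

### 1.2. Contents of the paper

Earlier work is discussed in §2. In §3 we describe the linear spaces on a direct sum in terms of cones and perfect matchings, and we give a weaker description for sums of powers. In §4 we construct equations of small degree that detect cones. The principal results are proved in §5, and §6 contains examples.

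## 2. History of the subject

For $m=1$ the problem is that of counting lines on a surface. A nonsingular quartic has at most $64$ lines (Segre [Se], Rams and Schütt [RS]), and Degtyarev, Itenberg and Sertöz [DIS] showed that only Schur's quartic attains this number. In degree $d$ there is the upper bound $11d^2-30d+18$ of Bauer and Rams [BR], whereas the Fermat surface has $3d^2$ lines.

Exact answers in all degrees are known for surfaces with separated variables, $\varphi(z_0,z_1)=\psi(z_2,z_3)$, by the work of Caporaso, Harris and Mazur [CHM] and of Boissière and Sarti [BS]. In this class the maximum is $3d^2$ unless $d=4,6,8,12,20$. Theorem 1.1(1) is a counterpart of that result in large dimension. The summands may now have an unbounded number of variables, and there are no exceptional degrees.

The question for arbitrary $m$ was posed by Starr [St], who recorded the Fermat count and considered lines of high contact as a source of upper bounds. This method was developed in [PRST] and [BM]. The latter paper bounds the number of planes on a fourfold of degree $d\ge6$ by $225d^3-1370d^2+1800d$.

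Degtyarev, Itenberg and Ottem [DIO] proved that exactly three cubic fourfolds have more than $350$ planes. They are the Fermat cubic, a sum of seven cubes, and a sum of two ternary cubics. The last two are of the two kinds considered in Theorem 1.1. For the extremality of the Fermat hypersurface with respect to automorphisms, see [YYZ].

As in [St], we detect a linear space by equations imposed on a point and a direction. Our equations use the Hessian matrix instead of the order of contact. The proof of Lemma 4.1 is modelled on the Popov–Belevitch–Hautus controllability test of linear systems theory.

## 3. The reduction

### 3.1. Forms

Let $f$ be a form of degree $d$ on a vector space $V$. Write $\gamma=df\colon V\to V^*$, and let $H_p\colon V\to V^*$ be the differential of $\gamma$ at $p$. We also regard $H_p$ as a symmetric bilinear form. The form $f$ is *nonsingular* if $\gamma^{-1}(0)=0$. The annihilator of a subspace $A$ is denoted by $A^\circ$.

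The following fact is standard; its last assertion is generic smoothness.

**Lemma 3.1.** *A homogeneous polynomial map $U\to U'$ of positive degree that vanishes only at $0$ is finite. Hence $\dim U\le\dim U'$, and the map is onto if equality holds. Its restriction to any irreducible subvariety has injective differential at a general point.* ∎

If $f$ is nonsingular and vanishes on a subspace $P$, then $\gamma(P)\subset P^\circ$, so that $2\dim P\le\dim V$. If equality holds, we call $P$ a *plane*. Thus $\operatorname{Fn}(f)$ is the set of planes.

**Lemma 3.2.** *Let $\mathcal G$ be a space of vector-valued polynomials, with $\dim\mathcal G=\rho$. At a general point, the only element of $\mathcal G$ whose derivatives of all orders $<\rho$ vanish is $0$.*

*Proof.* Let $N_j(p)\subset\mathcal G$ consist of the elements whose derivatives of order $\le j$ vanish at $p$. Over a dense open set these spaces form vector bundles. Suppose that $N_j=N_{j+1}$. Differentiating the defining equations shows that the derivatives of a local section of $N_j$ are again sections of $N_j$. Hence $N_j$ is constant, and its elements vanish everywhere. Thus the ranks decrease strictly until they reach $0$. ∎

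### 3.2. Cones

From now on $f$ is nonsingular.

**Definition 3.3.** A *cone of index $k$* is a pair of subspaces $K\subset W\subset V$ such that $\dim K=\operatorname{codim}W=k$ and $f|_W$ is invariant under the translations by $K$. The induced form $\bar f$ on $W/K$ is the *base* of the cone.

The invariance gives $\gamma(W)\subset K^\circ$ and $\gamma(K)\subset W^\circ$. By Lemma 3.1,
$$\gamma(W)=K^\circ,\qquad\gamma(K)=W^\circ. \tag{3.1}$$
In particular, $W$ determines $K$. Planes are the cones with $K=W$.

**Lemma 3.4.** *The base of a cone is nonsingular. For general $p\in W$, the map $H_p$ is invertible, $H_p(W)=K^\circ$, and the kernel of the bilinear form $H_p|_W$ is $K$.*

*Proof.* If $w\in W\setminus K$ represented a singular point of $\bar f$, then $\gamma$ would map $K+\mathbb Cw$ to $W^\circ$, contrary to Lemma 3.1.

By (3.1) and Lemma 3.1, $H_p$ maps $W$ isomorphically onto $K^\circ$ for general $p\in W$. The $H_p$-orthogonal complement of $W$ is therefore $K$. So $\ker H_p\subset K\subset W$, whence $\ker H_p=0$. ∎

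### 3.3. Direct sums

Let $f=\bigoplus f_a$ on $V=\bigoplus V_a$, with projections $\pi_a$. All the $f_a$ are nonsingular, and $\gamma=\bigoplus\gamma_a$.

**Lemma 3.5.** *For a plane $P$, the spaces $K_a=P\cap V_a$ and $W_a=\pi_a(P)$ form a cone of $f_a$. The quotient $P/\bigoplus K_a$ is a plane of $\bigoplus\bar f_a$, and it projects onto each $W_a/K_a$.*

*Proof.* Since $\gamma(P)=P^\circ$, the set $\gamma_a(W_a)$ consists of the restrictions to $V_a$ of the elements of $P^\circ$. It is therefore the annihilator of $K_a$ in $V_a^*$. This gives the translation invariance. As $\gamma_a$ is finite, it also gives $\dim W_a=\dim V_a-\dim K_a$. The second statement follows by counting dimensions. ∎

**Proposition 3.6.** *Let $g_i$ be nonsingular indecomposable forms on spaces $U_i\neq0$. Let $P$ be a plane of $\bigoplus g_i$ that projects onto every $U_i$. Then the indices can be split into pairs $\{i,j\}$ so that $P$ is the direct sum of the graphs of isomorphisms $T\colon U_i\to U_j$ with $g_j\circ T=-g_i$.*

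*Proof.* For a set $S$ of indices put $U_S=\bigoplus_{i\in S}U_i$ and $K_S=P\cap U_S$, and let $W_S$ be the projection of $P$ to $U_S$. By Lemma 3.5, $(K_S,W_S)$ is a cone. In particular, $K_S=0$ if and only if $W_S=U_S$.

Choose a minimal $S$ with $K_S\ne0$; then $|S|\ge2$. Let $A_i\colon U_i\to U_S/W_S$, $i\in S$, be the natural maps. Each of them is onto, because $W_{S\setminus i}=U_{S\setminus i}$.

Let $0\ne\kappa\in K_S$. By minimality, all its components $\kappa_i$ are nonzero, so each $\partial_{\kappa_i}g_i$ is a nonzero form of degree $d-1$. Translation invariance says that
$$\sum_{i\in S}\partial_{\kappa_i}g_i(x_i)=0\qquad\text{whenever}\qquad\sum_{i\in S}A_ix_i=0.$$
Varying $x_i$ by elements of $\ker A_i$, we find that $\partial_{\kappa_i}g_i=G_i\circ A_i$ for a form $G_i$. Moreover, $\sum G_i(y_i)=0$ whenever $\sum y_i=0$.

Suppose that $S$ contains three indices $1,2,3$. Then $G_1(y)+G_2(y')+G_3(-y-y')=0$. Setting $y=0$ or $y'=0$, we deduce that $G_1$ is additive. This is impossible, as $d-1\ge2$. Hence we may write $S=\{1,2\}$.

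Let $E\subset U_1$ be the projection of $K_S$. The spaces $E$ and $\ker A_1$ have complementary dimensions, and $\partial_x\partial_eg_1=0$ for all $e\in E$ and $x\in\ker A_1$. A vector $e$ in their intersection satisfies $\partial_e^2g_1=0$. Since $d\ge3$, this implies $dg_1(e)=0$, so $e=0$.

Thus $U_1=E\oplus\ker A_1$, and $g_1$ splits accordingly. By indecomposability, $E=U_1$. The same holds for the index $2$. Hence $K_S$ is the graph of an isomorphism, and $W_S=K_S$ for dimension reasons. It follows that $P$ is the direct sum of $K_S$ and a plane of $\bigoplus_{i\notin S}g_i$, and we conclude by induction. ∎

A form in one variable has only the cone of index $0$. Hence we recover the count $F_n$ for the Fermat form.

### 3.4. Sums of powers

We use the splitting theorem of Lovitz and Petrov [LP]. A finite set of vectors *splits* if it is the disjoint union of two nonempty subsets whose spans meet in $0$. The theorem states that a set of at least two nonzero product tensors $x_{a,1}\otimes\dots\otimes x_{a,d}$ splits if its span has dimension at most $\sum_j(h_j-1)$, where $h_j=\dim\operatorname{span}_a\{x_{a,j}\}$.

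**Lemma 3.7.** *Let $\sum x_i^d$ vanish on a subspace $P\subset\mathbb C^{2n+t}$ of dimension $n$. Then all but at most $5t$ of the indices can be split into pairs $\{i,j\}$ such that $x_i^d+x_j^d=0$ on $P$.*

*Proof.* Consider first a relation $\sum_{a=1}^qc_al_a^d=0$, where all $c_a\neq0$ and the nonzero linear forms $l_a$ are pairwise nonproportional. We claim that their rank $h$ is at most $2q/5$.

If the set $\{l_a^d\}$ splits, then so does the relation, and we use induction. Otherwise the splitting theorem gives $q-1\ge d(h-1)+1$. Since $h\ge2$, we get $q\ge3h-1\ge5h/2$.

Now group the nonzero forms $x_i|_P$ into proportionality classes. Call a class *null* if the sum of the $d$-th powers of its members is zero. Let $N_0$ be the number of indices with $x_i|_P=0$, and let $N_1$ be the number of indices in non-null classes. Let $r_1,\dots,r_\nu\ge2$ be the sizes of the null classes. By the claim, $n\le\frac25N_1+\nu$. Hence
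$$t\ge N_0+\tfrac15N_1+\sum(r_a-2).$$
Each index outside the null classes of size $2$ contributes at least $1/5$ to the right-hand side. ∎

## 4. Counting cones

Throughout this section, $f$ is a nonsingular form on $V=\mathbb C^s$, and $(K,W)$ is a cone of index $k\ge1$. In particular, $s\ge2$.

### 4.1. Recovering a cone from two points

For $p,v\in V$ define the operators
$$L_j=\operatorname{adj}(H_p)\cdot\partial_v^jH_p,\qquad1\le j<s^2,$$
where $\operatorname{adj}$ denotes the adjugate matrix. A *word* is a vector $L_{j_1}\cdots L_{j_l}\,p$ with $0\le l<s$. Let $M(p,v)$ be the span of all words.

If $H_p$ is invertible, then $M(p,v)$ is the smallest subspace that contains $p$ and is invariant under all the $L_j$. It also contains $v$, since $(\partial_vH_p)p=(d-2)H_pv$.

**Lemma 4.1.** *For general $(p,v)\in W\times W$, one has $M(p,v)=W$.*

*Proof.* We have $H_z(W)\subset K^\circ$ for all $z\in W$. Together with Lemma 3.4, this gives $M:=M(p,v)\subset W$. We may assume that $w:=\dim W\ge2$.

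Let $\Delta\subset W$ be the hypersurface where $H_z\colon W\to K^\circ$ is singular. Let $\Delta'\subset\Delta$ be the locus where its corank is at least $2$. Applying Lemma 3.1 to the components of $\Delta$, we get $\dim\Delta'\le w-2$.

Call a vector $z\in\Delta\setminus0$ *bad* for $p\in W$ if $z\in\Delta'$ or $\gamma(p)\in H_z(W)$. For fixed $z$, the latter is a nontrivial condition on $p$, by (3.1). Hence the pairs $(p,[z])$ with $z$ bad for $p$ form a set of dimension at most $2w-3$. The pairs $(p,v)$ with $v\in\langle p,z\rangle$ for such a $z$ then form a set of dimension at most $2w-1$. As a general $p$ is not in $\Delta$, a general pair $(p,v)$ has the following property:

(a) the span $\langle p,v\rangle$ is two-dimensional and contains no vector bad for $p$.

A general pair also has the following property:

(b) the matrices $\partial_v^jH_p$, $0\le j<s^2$, span the same space as the matrices $H_{p+\lambda v}$, $\lambda\in\mathbb C$.

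Indeed, (b) is a constructible condition. By Lemma 3.2, applied to the span of the entries of $H_{p+\lambda v}$, it holds for every pair after $p$ is replaced with a general point of $p+\mathbb Cv$.

Put $M'=H_p(M)$. By (b), homogeneity and continuity, $H_z(M)\subset M'$ for all $z\in\langle p,v\rangle$.

Suppose that $M\ne W$. The determinant of the induced map $W/M\to K^\circ/M'$ is a binary form of positive degree in $z$, so it has a zero $z\ne0$. For this $z$ we have $H_z(W)+M'\neq K^\circ$. Thus $z\in\Delta$, and either $z\in\Delta'$ or $M'\subset H_z(W)$. Since $\gamma(p)=H_pp/(d-1)\in M'$, the vector $z$ is bad for $p$. This contradicts (a). ∎

### 4.2. Rigidity

Fix a complement $C$ of $W$ in $V$. For a linear map $\psi\colon W\to C$, define a form on $W$ by $\Theta_\psi(x)=\langle\gamma(x),\psi x\rangle$.

**Lemma 4.2.** *If $\partial_\kappa\partial_{\kappa'}\Theta_\psi=0$ for all $\kappa,\kappa'\in K$, then $\psi=0$.*

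*Proof.* The restriction $\Theta_\psi|_K$ is a form of degree $d$ whose second derivatives vanish, so it is zero. The components of $\gamma\colon K\to W^\circ=C^*$ form a regular sequence of forms of degree $d-1\ge2$. Such a sequence has no syzygies with linear coefficients. Hence $\psi(K)=0$.

Now $\Theta_\psi(x+\kappa)=\langle\gamma(x+\kappa),\psi x\rangle$. The part of degree $d-1$ in $\kappa$ is $\langle\gamma(\kappa),\psi x\rangle$, and it must vanish. By (3.1), $\psi x=0$. ∎

### 4.3. The equations

Put $J=\lfloor s^2/2\rfloor$. In the open set $\{\det H_p\ne0\}\subset V\times V$, define a scheme $Z_k$ by the vanishing of the following minors:

(E1) the minors of size $s-k+1$ of the matrix whose columns are the covectors $D^j\gamma_p(u_1,\dots,u_j)$, where $1\le j\le J$ and $u_1,\dots,u_j$ are words;

(E2) the minors of size $s-2k+1$ of the matrix $\bigl(H_p(u,u')\bigr)$, where $u,u'$ are words.

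This scheme depends only on $f$ and $k$.

**Proposition 4.3.** *A general point $(p,v)\in W\times W$ lies in $Z_k$, and the Zariski tangent space of $Z_k$ at this point is $W\times W$.*

*Proof.* All words lie in $W$, all derivatives of $\gamma$ along $W$ lie in $K^\circ$, and $H_p|_W$ has rank $s-2k$. This proves the first statement.

Let $R=\mathbb C[\varepsilon]/(\varepsilon^2)$, and let $(\tilde p,\tilde v)$ be an $R$-point of $Z_k$ over $(p,v)$. By Lemma 4.1, some $s-k$ words form a basis of $W$. Their values at $(\tilde p,\tilde v)$ span a free direct summand $\tilde W\subset V\otimes R$. It is the graph of $\varepsilon\psi$ for some $\psi\colon W\to C$.

By (E1), all columns of the first matrix lie in $H_{\tilde p}(\tilde W)$. Taking $j=1$, we see that all words lie in $\tilde W$. In particular, $\tilde p,\tilde v\in\tilde W$. It therefore suffices to show that $\psi=0$.

By (E2) and Lemma 3.4, the kernel $\tilde K$ of the bilinear form $H_{\tilde p}|_{\tilde W}$ is a free summand of rank $k$ that reduces to $K$. It annihilates $H_{\tilde p}(\tilde W)$. Hence, for $\tilde\kappa\in\tilde K$, all derivatives of orders $1,\dots,J$ of the polynomial $\langle\gamma(\cdot),\tilde\kappa\rangle$ on $\tilde W$ vanish at $\tilde p$. So does its value, by Euler's identity.

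Identify $\tilde W$ with $W\otimes R$ via $x\mapsto x+\varepsilon\psi x$. Then $f|_{\tilde W}=f|_W+\varepsilon\Theta_\psi$. Fix a basis $\kappa_1,\dots,\kappa_k$ of $K$ and lift it to elements $\kappa_i+\varepsilon x_i\in\tilde K$, with $x_i\in W$. The corresponding polynomials are $\varepsilon G_i$, where
$$G_i=\partial_{x_i}(f|_W)+\partial_{\kappa_i}\Theta_\psi .$$
Thus all derivatives of order $\le J$ of $G=(G_1,\dots,G_k)$ vanish at $p$.

As $\psi,x_1,\dots,x_k$ vary freely, such tuples $G$ form a space of dimension at most $2k(s-k)\le J$. This space does not depend on $(p,v)$. Since $p$ is general, Lemma 3.2 gives $G=0$.

The forms $\partial_{x_i}(f|_W)$ are $K$-invariant. Differentiating $G_i=0$ along $K$, we obtain the hypothesis of Lemma 4.2. Hence $\psi=0$. ∎

## 5. Proofs

### 5.1. Proof of Theorem 1.3

We may assume that $k\ge1$. The degrees of the polynomials of §4 are bounded as follows.

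| | degree in $p$ | degree in $v$ |
|---|---|---|
| entries of $L_j$ | $s(d-2)$ | $s^2$ |
| words | $s(s-1)d$ | $s^3$ |
| matrix entries in (E1), (E2) | $s^4d/2$ | $s^5/2$ |
| equations of $Z_k$ | $\alpha:=\lfloor s^5d/2\rfloor$ | $\beta:=\lfloor s^6/2\rfloor$ |

Take any finite collection of cones $(K_i,W_i)$ of index $k$, and two general affine subspaces $\Lambda,\Lambda'\subset V$ of dimension $k$. Each $W_i\times W_i$ meets $\Lambda\times\Lambda'$ transversally at one point, which is a general point of $W_i\times W_i$. These points are distinct. By Proposition 4.3, they are isolated zeros of the equations of $Z_k$ on $\Lambda\times\Lambda'$.

They remain isolated zeros of $2k$ general linear combinations of the equations. By Bézout's theorem on $\mathbb P^k\times\mathbb P^k$, their number is at most
$$\binom{2k}k\alpha^k\beta^k\le(s^{11}d)^k.\qquad∎$$

### 5.2. Proof of Addendum 1.2

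We may assume that $t\ge1$. Put $c=(2s)^{22}$ and $\theta=ec/n$. Then $16\theta\le44c/n\le1$.

Choose a cone of index $k_a$ for each summand $f_a$, and put $k=\sum k_a$. Fix a decomposition of each base into indecomposable forms. We estimate the number of planes that give rise to these cones as in Lemma 3.5.

By Proposition 3.6, there are no such planes unless the total number of indecomposable summands is even. Write this number as $2(n-u)$. It is at most $2n-2k$. It is also at most $2n-t$, since a summand $f_a$ in $s_a\ge2$ variables contributes $1$ if $k_a=0$ and at most $s_a-2$ otherwise. Thus
$$u\ge\max\{k,\lceil t/2\rceil\}. \tag{5.1}$$

A plane is determined by a perfect matching of the summands and an isomorphism for each pair. If the pairs consist of forms in $\sigma_1,\dots,\sigma_{n-u}$ variables, then
$$\sum\sigma_i=n-k,\qquad\sum(\sigma_i-1)=u-k.$$
For $\sigma=1$ there are $d$ isomorphisms. For $\sigma\ge2$ their graphs are planes of a nonsingular form in $2\sigma$ variables. By Theorem 1.3, their number is at most $((2\sigma)^{11}d)^\sigma\le c^{\sigma-1}d^\sigma$. Hence the chosen cones account for at most
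$$(2n-2u-1)!!\;c^{\,u-k}d^{\,n-k}$$
planes, where $(-1)!!=1$. Furthermore,
$$\frac{(2n-1)!!}{(2n-2u-1)!!}\ge n(n-1)\cdots(n-u+1)\ge(n!)^{u/n}\ge(n/e)^u .$$
So the number of these planes is at most $\theta^u(cd)^{-k}F_n$.

By Theorem 1.3, there are at most $(cd)^k$ choices of cones with given indices $(k_a)$. In view of (5.1), together they account for at most $\theta^jF_n$ planes, where $j=\max\{k,\lceil t/2\rceil\}$.

Only $t$ of the indices $k_a$ can be nonzero. Hence a given value of $j$ comes from at most $\binom{j+t}t\le8^j$ collections $(k_a)$. Therefore
$$\frac{|\operatorname{Fn}(f)|}{F_n}\le\sum_{j\ge\lceil t/2\rceil}(8\theta)^j\le2(8\theta)^{\lceil t/2\rceil}\le(16\theta)^{\lceil t/2\rceil}.\qquad∎$$

### 5.3. Proof of Theorem 1.1

All implied constants below are absolute, and $m$ is large. It suffices to prove that either $f$ is the Fermat form in suitable coordinates, or
$$|\operatorname{Fn}(f)|=O(m^{-3/25})F_n. \tag{5.2}$$
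In case (1), this follows from Addendum 1.2, after the summands are decomposed into indecomposable ones.

In case (2), the linear forms embed $V$ into $\mathbb C^N$, where $N=2n+t$ and $t\le m^{1/80}$. Then $f$ is the restriction of $\Phi=\sum x_i^d$. We may assume that $t\ge1$. Let $e_i$ be the standard basis, and let $a\colon\mathbb C^N\to\mathbb C^N/V$ be the projection.

For each plane $P\subset V$, fix a system of pairs as in Lemma 3.7. Let $S$ be the set of unpaired indices, so that $|S|\le5t$. For each pair $i<j$, fix $\zeta$ with $\zeta^d=-1$ and $x_j=\zeta x_i$ on $P$. Let $E$ be the span of the corresponding vectors $e_i+\zeta e_j$. Put
$$Q=P+E=E\oplus Q_S,\qquad B=a(Q)=a(E),$$
where $Q_S$ is the projection of $P$ to $\mathbb C^S$. The form $\Phi$ vanishes on $Q$. Since $f$ vanishes on no subspace larger than a plane, $Q\cap V=P$ and $\dim Q=n+\dim B$.

Put $\tau=22t^2+20t\log(2N)$. Call $P$ *exceptional* if more than $\tau$ of the vectors $a(e_i)$ lie outside $B$, and *ordinary* otherwise.

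**Step 1: exceptional planes are few.** We count their data in the following order.

- The space $B$ is spanned by at most $t$ vectors $a(e_i+\zeta e_j)$. This gives at most $(N^2d)^t$ choices.
- There are at most $(2N)^{5t}$ choices of $S$, and at most $N^t(2n-1)!!$ matchings of its complement.
- If a pair contains an index $i$ with $a(e_i)\notin B$, then at most one value of $\zeta$ is compatible with $a(E)=B$. There are at most $n+t/2$ pairs, and at least $(\tau-5t)/2$ of them are of this kind. This leaves at most $d^{\,n+3t-\tau/2}$ choices of the roots.
- The space $Q_S$ has prescribed dimension, lies in $\mathbb C^S\cap a^{-1}(B)$, and $\Phi$ vanishes on it. Conversely, each such space gives a plane $P=(E\oplus Q_S)\cap V$ with $P+E=E\oplus Q_S$. Hence there are finitely many such spaces. The Grassmannian is covered by at most $2^{5t}$ affine charts of dimension at most $7t^2$, on which the conditions have degree at most $d$. By Bézout's theorem, there are at most $2^{5t}d^{7t^2}$ choices.

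As $d>e$, the number of exceptional planes is at most
$$(2N)^{9t}d^{\,11t^2-\tau/2}F_n\le F_n/(2N).$$
We may therefore assume that ordinary planes exist.

**Step 2: a common space for the ordinary planes.** Let $B_0$ be the intersection of the spaces $B$ over all ordinary planes, and put $b=\dim B_0$. It is the intersection of at most $t+1$ of these spaces. Hence the set $I=\{i\mid a(e_i)\in B_0\}$ misses at most $(t+1)\tau\le m^{1/25}$ indices. We have
$$\tilde V:=a^{-1}(B_0)=\mathbb C^I\oplus U,\qquad\Phi|_{\tilde V}=\sum_{i\in I}x_i^d\oplus g .$$
Here $U$ is supported on the complement of $I$, so that $\dim U\le m^{1/25}$, and $g=\Phi|_U$ may be singular. Note that $\dim\tilde V=2n+b$.

For an ordinary plane $P$, the space $\tilde P=Q\cap\tilde V$ has dimension $n+b$, and $\tilde P\cap V=P$. Let $Y$ be its projection to $U$, and let $Y'$ be its projection to $\mathbb C^I$.

Since $\Phi$ vanishes on $\tilde P$, the map $d\Phi$ sends $\tilde P\cap\mathbb C^I$ into the annihilator of $Y'$ in $(\mathbb C^I)^*$. By Lemma 3.1,
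$$n+b-\dim Y\le|I|-\dim Y'.$$
As $|I|=2n+b-\dim U$, this is equivalent to
$$\dim(\tilde P\cap U)\ge b+\dim U-\dim Y. \tag{5.3}$$

**Step 3: the case where $Y=U$ for some ordinary plane.** Put $R=\tilde P\cap U$. For every $p\in\tilde P$, the covector $d\Phi(p)$ annihilates $R$. Since $Y=U$, the form $g$ is invariant under the translations by $R$.

As $f$ is nonsingular, $R\cap V=0$. By (5.3), $\dim R\ge b$, so $V\cong\tilde V/R=\mathbb C^I\oplus U/R$. Thus $f$ is as in case (1), and we are done.

**Step 4: the remaining case.** Now (5.3) gives $\dim(\tilde P\cap U)>b$ for every ordinary plane.

The conical subvariety $\{dg=0\}\subset U$ meets $V$ only at $0$, so its dimension is at most $b$. By Bertini's theorem, the restriction $g'$ of $g$ to a general subspace $U'\subset U$ of codimension $b$ is nonsingular. Hence
$$f'=\sum_{i\in I}x_i^d\oplus g'$$
is a nonsingular form as in case (1), on the space $V'=\mathbb C^I\oplus U'$ of dimension $2n$.

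Each ordinary plane $P$ gives a plane $\tilde P\cap V'$ of $f'$ that meets $U'$ nontrivially. Since $\dim Y>b$, these sections sweep out a dense subset of $\tilde P$ as the general subspace $U'$ varies. There are finitely many spaces $\tilde P$, so distinct ordinary planes give distinct planes of $f'$.

If $g'$ has an indecomposable summand in more than one variable, then $|\operatorname{Fn}(f')|=O(m^{-3/25})F_n$ by Addendum 1.2.

Otherwise $g'$ and $f'$ are Fermat forms. A plane of $f'$ then meets $U'$ nontrivially only if its matching pairs two variables of $g'$. The proportion of such planes is at most $m^{2/25}/(2n-1)$.

In both cases, Step 1 completes the proof of (5.2). ∎

## 6. Examples

### 6.1. Sums of binary forms

Let $\varphi$ be a nonsingular indecomposable binary form, and let $A$ be the number of linear maps preserving it. Its cones of positive index are its $d$ roots. By Lemma 3.5 and Proposition 3.6, the direct sum of $n$ copies of $\varphi$ has exactly
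$$\sum_j\binom n{2j}(2j-1)!!\,A^jd^{\,n-2j}$$
planes.

For the icosahedral form of degree $12$ we have $A=720=5d^2$. The counts compare with those of the Fermat form as follows.

| $m$ | 1 | 2 | 3 | 4 |
|---|---|---|---|---|
| icosahedral sum | $6d^2$ | $16d^3$ | $106d^4$ | $426d^5$ |
| Fermat | $3d^2$ | $15d^3$ | $105d^4$ | $945d^5$ |

For $m=1$ this is the surface with $864$ lines of [CHM]. The next two columns show that the Fermat hypersurface need not be extremal in dimensions $4$ and $6$ either.

### 6.2. The size of the gap

The direct sum of one such form $\varphi$ and the Fermat form in $2m$ variables has $dF_{n-1}=F_n/(2m+1)$ planes. Hence, for fixed $s\ge2$ and $t=1$, the order $1/n$ in Addendum 1.2 cannot be improved.
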